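\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Asymptotic enumeration of asymmetric matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayhew, Newman, Welsh and Whittle conjectured that almost all matroids are asymmetric. We prove this conjecture with a power saving: if $n$ is large, then among the $m(n)$ matroids on an $n$-set, at most $m(n)^{11/12}$ have a nontrivial automorphism. More generally, for every semiregular permutation group $G$ of large degree, almost all $G$-invariant matroids have automorphism group exactly $G$, with the same power saving. This generalization is modelled on the results of Gan, Spiga and Xia on Haar graphical representations.

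\textit{Key words:} matroid; automorphism group; Johnson graph; asymptotic enumeration

\textit{MSC2020:} 05B35, 05A16, 20B25
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{automorphism} of a matroid $M$ is a permutation of its ground set that maps bases to bases. The automorphisms form a group $\Aut(M)$, and $M$ is \emph{asymmetric} if this group is trivial. It is classical that almost all graphs are asymmetric~\cite{ER}. In 2011, Mayhew, Newman, Welsh and Whittle~\cite{MNWW} proposed a list of conjectures on the typical matroid, which includes the corresponding statement.

\begin{conjecture}[Mayhew--Newman--Welsh--Whittle]\label{conj}
The proportion of asymmetric matroids among the matroids on an $n$-set tends to $1$ as $n$ tends to infinity.
\end{conjecture}

Our first result confirms Conjecture~\ref{conj} in a quantitative form. Let $m(n)$ be the number of matroids on a fixed $n$-set.

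\begin{theorem}\label{thm:labelled}
For all sufficiently large $n$, at most $m(n)^{11/12}$ matroids on a fixed $n$-set have a nontrivial automorphism.
\end{theorem}

As $m(n)$ grows doubly exponentially, the proportion of exceptions is doubly exponentially small. We have not optimized the exponent $11/12$, but it cannot be replaced by a constant below $1/2$ (see Remark~\ref{rmk:half}). The saving is large enough to allow counting up to isomorphism.

\begin{theorem}\label{thm:unlabelled}
The number of isomorphism classes of matroids on $n$ elements is $(1+o(1))m(n)/n!$, and the proportion of these classes that consist of asymmetric matroids tends to $1$.
\end{theorem}

Let us describe the earlier work. A construction of Knuth~\cite{Knuth}, combined with the codes of Graham and Sloane~\cite{GS}, gives the first inequality in
\begin{equation}\label{eq:known}
\frac1n\binom{n}{\lfloor n/2\rfloor}\leq\log_2m(n)\leq\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}.
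\end{equation}
The second is due to Bansal, Pendavingh and van der Pol~\cite{BPP}. Pendavingh and van der Pol~\cite{PP2015} then showed that the sparse paving matroids on an $n$-set number $m(n)^{1-o(1)}$. To our knowledge, the strongest previous result towards Conjecture~\ref{conj} is the following theorem of theirs~\cite{PP2019}.

\begin{theorem}[Pendavingh--van der Pol]\label{thm:PP}
Almost all matroids have an automorphism group that is trivial or generated by one transposition. Almost all sparse paving matroids are asymmetric.
\end{theorem}

Transpositions are a borderline case. A matroid invariant under $(e\,f)$ is essentially determined by the two minors obtained by deleting and by contracting $\{e,f\}$. The upper bound in~\eqref{eq:known}, applied to these minors, gives an estimate whose logarithm is asymptotic to the \emph{lower} bound in~\eqref{eq:known}.

Our general setting comes from the enumeration of graphs with a prescribed group. Morris and Spiga~\cite{MS} proved that almost all Cayley digraphs of a group $G$ have automorphism group $G$. Gan, Spiga and Xia~\cite{GSX} obtained such results for semiregular groups, including the theorem that almost all Haar graphs of a nonabelian group are Haar graphical representations. It is natural to put Conjecture~\ref{conj} in the same setting. For a permutation group $G$ on a set $E$, let $\cM(G)$ be the set of matroids $M$ on $E$ with $G\leq\Aut(M)$, and let $m(G)=|\cM(G)|$. Theorem~\ref{thm:labelled} is the case $G=1$ of the next theorem.

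\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that the following hold for every semiregular permutation group $G$ of degree $n\geq n_0$.
\begin{enumerate}[{\rm(a)}]
\item At most $m(G)^{11/12}$ matroids $M\in\cM(G)$ satisfy $\Aut(M)\neq G$.
\item The proportion of such matroids in $\cM(G)$, counted either as labelled matroids or up to isomorphism, is less than $2^{-\binom{n}{\lfloor n/2\rfloor}/(13n|G|)}$.
\end{enumerate}
\end{theorem}

For general $G$, the set-up that we take from~\cite[Section~3.2]{GSX}, where it is developed from~\cite{MS}, is to fix an overgroup $H=\langle G,x\rangle$ and count the $H$-invariant objects. A $G$-invariant graph is specified by one binary choice for each $G$-orbit of pairs. The group $H$ fuses enough orbits to remove a fixed proportion of these choices, and this loss outweighs the number of overgroups.

For matroids the choices are not independent, and their effective number is known only up to the factor $2$ in~\eqref{eq:known}. We therefore split $\cM(G)$ into a small number of clusters, and we compare the $H$-invariant members of each cluster with $G$-invariant matroids built out of them. If $H$ fuses many orbits, we separate these orbits again. If $H$ is obtained by adjoining a transposition $(e\,f)$, we show that there is room for many new non-bases containing exactly one of $e$ and $f$. The proof does not use Theorem~\ref{thm:PP}.

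Section~\ref{sec:prelim} contains notation and a lower bound for $m(G)$. In Section~\ref{sec:strategy} we construct the clusters and reduce Theorem~\ref{thm:main} to one estimate, which is proved in Section~\ref{sec:estimate}. The main theorems are deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}\label{not}
From now on, $E$ is an $n$-set and $G$ is a semiregular subgroup of $\Sym(E)$. The integer $n$ is sufficiently large, and all asymptotic estimates are uniform in $G$ and in the other objects involved. We write $\log$ for $\log_2$, and set
\[
N=\frac{1}{n|G|}\binom{n}{\lfloor n/2\rfloor},\qquad
V_r=\binom nr,\qquad
\Delta=\left\lfloor\frac{n}{\log n}\right\rfloor.
\]
Thus $V_r/(n|G|)\leq N$ for every $r$, and $N\geq2^n/n^3$ as $|G|\leq n$. An integer $r$ is \emph{central} if $|r-n/2|\leq n^{2/3}$. An \emph{$r$-set} is an $r$-subset of $E$. We abbreviate $X\cup\{w\}$ and $X\setminus\{w\}$ to $X+w$ and $X-w$.
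\end{notation}

\subsection{Matroids and Johnson graphs}

Our matroid terminology follows~\cite{Oxley}. Let $M$ be a matroid of rank $r$ on $E$. An $r$-set is either a basis or a \emph{non-basis} of $M$, and we call this its \emph{status} in $M$. We need two standard facts, which are dual to each other.
\begin{enumerate}[(F1)]
\item If $Z$ is an independent $(r-1)$-set, then exactly one cocircuit is disjoint from $Z$, namely $\{w\in E\setminus Z\mid Z+w\text{ is a basis}\}$.
\item If $W$ is a spanning $(r+1)$-set, then exactly one circuit is contained in $W$, namely $\{w\in W\mid W-w\text{ is a basis}\}$.
\end{enumerate}

The \emph{Johnson graph} $J(n,r)$ has the $r$-sets as vertices, with $X$ and $Y$ adjacent if $|X\sd Y|=2$. Adjacency and degrees of $r$-sets always refer to this graph. A set of vertices is \emph{stable} if no two of them are adjacent. For $0<r<n$, every stable set of $J(n,r)$ is the set of non-bases of a matroid of rank $r$; these are the sparse paving matroids (see~\cite{Knuth,BPP}). Let $s(G)$ be the maximum, over $0<r<n$, of the number of $G$-invariant stable sets of $J(n,r)$. Then
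\begin{equation}\label{eq:sm}
s(G)\leq m(G).
\end{equation}

\subsection{Elementary counting results}

\begin{lemma}\label{lem:degree}
Let $0<r<n$. A nonempty set $A$ of $r$-sets induces a subgraph of average degree at least
\[
r\left(\frac{(n-r+1)|A|}{V_r}-1\right).
\]
\end{lemma}

\begin{proof}
For an $(r-1)$-set $Z$, let $a_Z$ be the number of members of $A$ containing $Z$. Then $\sum_Za_Z=r|A|$, and the sum of the degrees in the induced subgraph is
\[
\sum_Za_Z(a_Z-1)\geq\frac{r^2|A|^2}{V_{r-1}}-r|A|
\]
by the Cauchy--Schwarz inequality. Now use $V_{r-1}=rV_r/(n-r+1)$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $r$ be central, and let $A$ be a set of $r$-sets inducing a subgraph of maximum degree at most $\Delta$. If $Q\subseteq P\subseteq E$ and $|P|\leq4$, then at most $(2^{1-|P|}+o(1))V_r/n$ members $X$ of $A$ satisfy $X\cap P=Q$.
\end{lemma}

\begin{proof}
The $r$-sets with $X\cap P=Q$ induce a copy of $J(n',r')$, where $n'=n-|P|$ and $r'=r-|Q|$. By Lemma~\ref{lem:degree}, at most
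\[
\left(1+\frac{\Delta}{r'}\right)\frac{1}{n'-r'+1}\binom{n'}{r'}
\]
of them lie in $A$. As $r$ is central, $\Delta/r'=o(1)$, $n'-r'+1=(1/2+o(1))n$ and $\binom{n'}{r'}=(2^{-|P|}+o(1))V_r$.
\end{proof}

Call $X\subseteq E$ \emph{generic} if $|X\sd X^g|\geq n/3$ for every $g\in G\setminus\{1\}$. The generic sets form a $G$-invariant family.

\begin{lemma}\label{lem:generic}
The following statements hold.
\begin{enumerate}[{\rm(a)}]
\item At most $n2^n\exp(-n/72)$ subsets of $E$ are not generic.
\item If $X$ is a generic $r$-set, then $X$ and its neighbours lie in pairwise distinct $G$-orbits, each of size $|G|$. In particular, the orbit $X^G$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in G\setminus\{1\}$, and let $X\subseteq E$ be uniformly random. As $g$ has no fixed point, $|X\sd X^g|$ has mean $n/2$. Changing the membership of one point in $X$ changes this quantity by at most $2$. By the bounded differences inequality~\cite{McD}, it is less than $n/3$ with probability at most $\exp(-2(n/6)^2/(4n))=\exp(-n/72)$. This gives~(a).

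For~(b), suppose that $Y^g=Y'$, where each of $Y$ and $Y'$ is $X$ or a neighbour of $X$. Then $|X\sd X^g|\leq4$, and so $g=1$.
\end{proof}

\subsection{Invariant colourings}

Graham and Sloane~\cite{GS} colour $J(n,r)$ properly with $n$ colours by identifying $E$ with $\mathbb{Z}/n\mathbb{Z}$ and summing the elements of each set. This colouring is usually not $G$-invariant. To make it so, we choose orbit representatives in such a way that neighbours are moved by the same group element. The choice uses random ball carving, in the spirit of~\cite{CKR}.

\begin{lemma}\label{lem:colour}
Let $r$ be central. There is a $G$-invariant set of $(1-o(1))V_r$ generic $r$-sets that has a proper colouring with at most $n$ colours in which every colour class is $G$-invariant.
\end{lemma}

\begin{proof}
Let $\rho=\lfloor n/2-n^{2/3}\rfloor$, let $C\subseteq E$ be uniformly random, and let $\beta_j=\Pr(|C|\leq j)$. Stirling's formula gives
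\begin{equation}\label{eq:stirling}
\binom n\rho=2^n\exp\big(-(2+o(1))n^{1/3}\big).
\end{equation}
Hence $\beta_\rho\geq\exp(-(2+o(1))n^{1/3})$. Consecutive binomial coefficients $\binom nj$ with $|j-\rho|\leq\log n$ have ratio $1+O(n^{-1/3})$, and so $\beta_{\rho+2}=(1+o(1))\beta_\rho$.

Suppose that $|X\sd Y|\geq n/3$, so that $a:=n-|X\sd Y|\leq2n/3$. Then $|X\sd C|+|Y\sd C|=n-a+2\xi$, where $\xi$ is binomial with parameters $a$ and $1/2$. If both $|X\sd C|$ and $|Y\sd C|$ are at most $\rho+2$, then $\xi\leq a/2-(n^{2/3}-2)$. By Hoeffding's inequality, this has probability at most
\[
\gamma:=\exp\big(-3(n^{2/3}-2)^2/n\big)=o(\beta_\rho/n).
\]

Take independent uniformly random subsets $C_1,C_2,\ldots$ of $E$. For a generic $r$-set $X$, let $i(X)$ be the least $i$ such that $|X^g\sd C_i|\leq\rho+2$ for some $g\in G$; it exists almost surely. Call $X$ \emph{anchored} if there is only one such $g$ for $i=i(X)$, and this element, denoted by $g(X)$, satisfies $|X^{g(X)}\sd C_{i(X)}|\leq\rho$. The sets $X^g$ with $g\in G$ are at pairwise distance at least $n/3$. Therefore $X$ is anchored with probability at least
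\[
\frac{|G|(\beta_\rho-|G|\gamma)}{|G|\beta_{\rho+2}}=1-o(1).
\]
By Lemma~\ref{lem:generic}(a) and~\eqref{eq:stirling}, all but $o(V_r)$ of the $r$-sets are generic. So we can fix $C_1,C_2,\ldots$ such that $(1-o(1))V_r$ of the $r$-sets are anchored.

The anchored sets form a $G$-invariant family, and $X^*:=X^{g(X)}$ depends only on the orbit $X^G$. Let $X$ and $Y$ be adjacent anchored sets. Then $|Y^{g(X)}\sd C_{i(X)}|\leq\rho+2$, whence $i(Y)\leq i(X)$. By symmetry $i(X)=i(Y)$, and then $g(X)=g(Y)$ by uniqueness. Thus $X^*$ and $Y^*$ are adjacent. Identify $E$ with $\mathbb{Z}/n\mathbb{Z}$, and colour $X$ by the sum of the elements of $X^*$. This colouring is $G$-invariant and proper.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $\log s(G)\geq(1-o(1))N$.
\end{corollary}

\begin{proof}
For $r=\lfloor n/2\rfloor$, a largest colour class in Lemma~\ref{lem:colour} consists of at least $(1-o(1))N$ orbits of $G$. Every union of these orbits is stable.
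\end{proof}

\section{Strategy to prove Theorem~\ref{thm:main}}\label{sec:strategy}

We first partition the matroids of central rank in $\cM(G)$ into $2^{o(N)}$ clusters. By Corollary~\ref{cor:lower}, the number of clusters is then $s(G)^{o(1)}$, as is the number $n!$ of permutations of $E$. This reduces the problem to a single cluster and a single extra automorphism.

\begin{definition}\label{def:cluster}
Let $r$ be central, and let $\cF$ be a nonempty set of matroids of rank $r$ in $\cM(G)$. An $r$-set is \emph{undecided} if it is a basis of some member of $\cF$ and a non-basis of another. Let $U(\cF)$ be the set of undecided $r$-sets. We call $\cF$ a \emph{cluster} if the following hold.
\begin{enumerate}[(C1)]
\item The members of $U(\cF)$ are generic and induce a subgraph of maximum degree at most $\Delta$.
\item If two adjacent sets in $U(\cF)$ are both non-bases of some member of $\cF$, then they have the same status as each other in every member of $\cF$.
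\item All members of $\cF$ have the same circuits of size at most $2$, and the same cocircuits of size at most $2$.
\end{enumerate}
Every nonempty subset of a cluster is again a cluster.
\end{definition}

\subsection{Kleitman--Winston-like reduction}

The next proposition is an equivariant version of the encoding of matroids in~\cite{BPP,PP2015}. That encoding combines the algorithm of Kleitman and Winston~\cite{KW} with a description of the neighbours of a non-basis by two sets. We give a full proof, since the cost of the encoding has to be reduced by the factor $|G|$.

\begin{proposition}\label{prop:clusters}
For each central $r$, the matroids of rank $r$ in $\cM(G)$ can be partitioned into $2^{o(N)}$ clusters.
\end{proposition}

\begin{proof}
Fix a linear order on the $r$-sets, and let $M\in\cM(G)$ have rank $r$. Start with $T=\emptyset$ and with $A$ equal to the set of all generic $r$-sets. As long as the subgraph induced by $A$ has maximum degree greater than $\Delta$, let $X$ be its first vertex of maximum degree, and proceed as follows.
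\begin{itemize}
\item If $X$ is a basis of $M$, delete the $G$-orbit of $X$ from $A$.
\item Otherwise, add $X$ to $T$, and delete from $A$ the $G$-orbits of $X$ and of all its neighbours.
\end{itemize}
The set $A$ stays $G$-invariant. The whole run can be reconstructed from the final set $T$, since a selected vertex is a non-basis exactly when it belongs to $T$.

We bound $|T|$. When a vertex of degree $d$ in the current subgraph is added to $T$, Lemma~\ref{lem:generic}(b) shows that $|A|$ decreases by at least $d|G|$. While $|A|\geq2V_r/(n-r+1)$, Lemma~\ref{lem:degree} gives
\[
d\geq\frac{r(n-r+1)|A|}{2V_r}\geq\frac{n^2|A|}{10V_r}.
\]
Each addition to $T$ in this phase multiplies $|A|$ by at most $\exp(-n^2|G|/(10V_r))$, so there are at most $1+10V_r\ln n/(n^2|G|)$ such additions. Afterwards there are at most $2V_r/((n-r+1)\Delta|G|)$ further additions. Hence
\[
|T|\leq t:=\left\lceil\frac{cN\log n}{n}\right\rceil
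\]
for some absolute constant $c\geq1$.

For each $X\in T$, take the pair $(\cl(X),\rk(X))$. If $\rk(X)=r-1$, take also the pair $(C,|C|-1)$, where $C$ is the unique circuit contained in $X$. Let $\mathcal{Z}$ be the set of all these pairs. We claim that, if $Y$ is a member of $T$ or a neighbour of one, then
\begin{equation}\label{eq:cover}
\text{$Y$ is a non-basis}\iff\text{$|Y\cap F|>k$ for some $(F,k)\in\mathcal{Z}$.}
\end{equation}
The implication from right to left holds because $k=\rk(F)$. Conversely, let $Y$ be a non-basis equal or adjacent to $X\in T$. If $Y=X$ or $\rk(X)\leq r-2$, then $F=\cl(X)$ works. Otherwise $\rk(X)=r-1$ and $Y=X-u+w$. If $u\in C$ and $w\notin\cl(X)$, then $Y$ would be a basis. So $C\subseteq Y$ or $Y\subseteq\cl(X)$, which proves~\eqref{eq:cover}.

The \emph{record} of $M$ consists of $T$, $\mathcal{Z}$, the statuses of the non-generic $r$-sets, and the lists of circuits and of cocircuits of size at most $\Delta+1$. Each of $T$ and $\mathcal{Z}$ is a subset of size at most $2t$ of a fixed set of size at most $(n+1)2^n$. As $t\geq2^n/n^4$, the number of such subsets is at most
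\[
\left(\frac{3(n+1)2^n}{2t}\right)^{2t}=2^{O(t\log n)}=2^{o(N)}.
\]
There are $o(N)$ non-generic sets by Lemma~\ref{lem:generic}(a), and $2^{o(n)}=o(N)$ subsets of $E$ of size at most $\Delta+1$. So there are $2^{o(N)}$ records.

It remains to show that the matroids with a given record form a cluster $\cF$. Condition~(C3) is clear. By~\eqref{eq:cover} and $G$-invariance, the record determines the status of every $r$-set outside the final set $A$. Thus $U(\cF)\subseteq A$, and~(C1) holds.

To prove~(C2), let $X,Y\in U(\cF)$ be adjacent non-bases of some $M_0\in\cF$. Put $Z=X\cap Y$ and $W=X\cup Y$. Submodularity gives $\rk(Z)+\rk(W)\leq2r-2$ in $M_0$. Hence $Z$ is dependent in $M_0$, or $W$ does not span $M_0$.

Assume that $Z$ is dependent in $M_0$. The sets $Z+w$ with $w\notin Z$ are non-bases of $M_0$ and form a clique. By~(C1), at most $\Delta+1$ of them are undecided, and the others are non-bases of every member of $\cF$. Choose $M_1\in\cF$ in which $X$ is a basis. By~(F1), $M_1$ has a cocircuit $D$ disjoint from $Z$ with $|D|\leq\Delta+1$. This cocircuit is listed in the record, so it is a cocircuit of every member of $\cF$. Using~(F1) again, we see that each $M\in\cF$ satisfies one of the following:
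\begin{enumerate}[(i)]
\item $Z$ is dependent, and no set $Z+w$ is a basis;
\item $Z$ is independent, and $Z+w$ is a basis exactly when $w\in D$.
\end{enumerate}
Each of $X$ and $Y$ is a basis of some member of $\cF$, so both have the form $Z+w$ with $w\in D$. Therefore both are non-bases in case~(i), and both are bases in case~(ii).

If $W$ does not span $M_0$, the same argument applies to the sets $W-w$ with $w\in W$, with~(F2) in place of~(F1) and circuits in place of cocircuits.
\end{proof}

\subsection{Excess pairs}

\begin{definition}\label{def:excess}
An \emph{excess pair} $(\cF,x)$ consists of a cluster $\cF$ and a permutation $x\in\Sym(E)\setminus G$ that is an automorphism of every member of $\cF$. The pair is \emph{clonal} if the coset $xG$ contains a transposition $(e\,f)$ such that $\{e,f\}$ is $G$-invariant and contains no circuit and no cocircuit of the members of $\cF$.
\end{definition}

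Clonal pairs can occur only when $|G|\leq2$. For $G=1$ they are the essential case left open by Theorem~\ref{thm:PP}. The estimate we need is the following.

\begin{proposition}\label{prop:key}
Every excess pair $(\cF,x)$ satisfies $|\cF|\leq s(G)^{0.915}$.
\end{proposition}

This is the combination of Propositions~\ref{prop:nonclonal} and~\ref{prop:clonal} below.

\section{Clusters with an extra automorphism}\label{sec:estimate}

Throughout this section, $(\cF,x)$ is an excess pair, $r$ is the rank of the members of $\cF$, $H=\langle G,x\rangle$, and $U=U(\cF)$. Note that $U$ is $H$-invariant. By~(C1), Lemma~\ref{lem:density} applies to $U$, and Lemma~\ref{lem:generic}(b) shows that each $G$-orbit in $U$ is a stable set of size $|G|$.

\begin{lemma}\label{lem:select}
Let $B$ be an $H$-invariant subset of $U$ such that each member of $\cF$ is determined, within $\cF$, by its non-bases in $B$. Then there is an $H$-invariant set $R\subseteq B$ with the following properties, where $I(M)$ denotes the set of non-bases of $M$ in $R$.
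\begin{enumerate}[{\rm(a)}]
\item The map $M\mapsto I(M)$ is injective on $\cF$.
\item For $M\in\cF$, the set $I(M)$ is a union of $H$-orbits, and any two adjacent members of $I(M)$ lie in the same $H$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two members of $B$ equivalent if they have the same status as each other in every member of $\cF$. Each equivalence class is a union of $H$-orbits. Form $R$ by taking one $H$-orbit from each class. Then~(a) is immediate, and~(b) follows from~(C2).
\end{proof}

\subsection{Estimate for non-clonal pairs}

Call an $r$-set $X$ \emph{inert} if $X^H=X^G$. Lemma~\ref{lem:density} with $P=\emptyset$ gives
\begin{equation}\label{eq:U}
|U|\leq2.001\,N|G|.
\end{equation}
The next lemma bounds the number of inert sets in $U$ by about a quarter of this quantity. It plays the part of the orbit count for overgroups in~\cite{GSX}.

\begin{lemma}\label{lem:inert}
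If $(\cF,x)$ is not clonal, then at most $0.501\,N|G|$ members of $U$ are inert.
\end{lemma}

\begin{proof}
An inert set is fixed by some element of $xG$, and its images under $G$ are inert as well. A permutation moving at least $n/2$ points has at most $3n/4$ cycles, and so fixes at most $2^{3n/4}$ subsets of $E$. Discard every set that has a $G$-image fixed by an element of $xG$ moving at least $n/2$ points. This discards at most $n^22^{3n/4}=o(N)$ sets.

As $G$ is semiregular, distinct elements of $xG$ have no common fixed point. So at most one element $y\in xG$ moves fewer than $n/2$ points. If there is none, we are done. Otherwise $y\neq1$, and every remaining inert set $X$ is fixed by all $G$-conjugates of $y$.

Suppose first that $y$ is not a transposition, or that $y$ is a transposition whose support is not $G$-invariant. Then there are two distinct $2$-subsets $P_1$ and $P_2$ of $E$, each contained in a cycle of a $G$-conjugate of $y$. Each $P_i$ is contained in $X$ or disjoint from $X$. With $P=P_1\cup P_2$, this leaves $2^{|P|-2}$ possibilities for $X\cap P$.

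Suppose next that $y=(e\,f)$ and that $P=\{e,f\}$ is $G$-invariant. Then $X\cap P$ is $\emptyset$ or $P$. As the pair is not clonal, $P$ contains a circuit or a cocircuit of every member of $\cF$, by~(C3). A basis contains no circuit and meets every cocircuit. Hence one of the two possibilities for $X\cap P$ cannot occur when $X\in U$, and again at most $2^{|P|-2}$ possibilities remain.

In both cases, Lemma~\ref{lem:density} shows that at most $(1/2+o(1))V_r/n\leq(1/2+o(1))N|G|$ of the remaining inert sets lie in $U$.
\end{proof}

We now break up the $H$-orbits to produce many $G$-invariant stable sets. The device of passing from an invariant stable set to subsets with less symmetry is also used in~\cite{PP2019}.

\begin{proposition}\label{prop:nonclonal}
If $(\cF,x)$ is not clonal, then $|\cF|\leq s(G)^{0.915}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:select} with $B=U$. Let $O_1,\ldots,O_\ell$ be the $H$-orbits in $R$, and let $j_i$ be the number of $G$-orbits in $O_i$. For $M\in\cF$, put
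\[
w(M)=\prod_{i\colon O_i\subseteq I(M)}j_i.
\]
There are $w(M)$ ways to choose one $G$-orbit in each $O_i\subseteq I(M)$. By Lemma~\ref{lem:select}(b), the union of the chosen orbits is a $G$-invariant stable set. This union determines the choices and the set $I(M)$, and hence determines $M$. Consequently,
\[
\sum_{M\in\cF}w(M)\leq s(G).
\]
Since the sets $I(M)$ are distinct unions of the orbits $O_i$, we also have
\[
\sum_{M\in\cF}w(M)^{-2}\leq\prod_{i=1}^\ell(1+j_i^{-2}).
\]
H\"older's inequality gives $|\cF|^3\leq\big(\sum_Mw(M)\big)^2\sum_Mw(M)^{-2}$, and so
\begin{equation}\label{eq:holder}
3\log|\cF|\leq2\log s(G)+\sum_{i=1}^\ell\log(1+j_i^{-2}).
\end{equation}

If $j_i=1$, then $O_i$ consists of inert sets and contributes $1$ to the last sum. If $j_i\geq2$, its contribution is at most $\log(5/4)<0.161\,j_i$. Let $a$ be the number of $G$-orbits in $U$ that consist of inert sets, and let $b$ be the number of all $G$-orbits in $U$. By Lemma~\ref{lem:inert} and~\eqref{eq:U}, we have $a\leq0.501N$ and $b\leq2.001N$. So the last sum in~\eqref{eq:holder} is at most
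\[
a+0.161(b-a)=0.839a+0.161b\leq0.7425N\leq0.745\log s(G),
\]
where the final inequality uses Corollary~\ref{cor:lower}. Hence $3\log|\cF|\leq2.745\log s(G)$.
\end{proof}

\subsection{Estimate for clonal pairs}

Assume now that $(\cF,x)$ is clonal. Replacing $x$ by another element of $xG$, we may suppose that $x=(e\,f)$, with $\{e,f\}$ as in Definition~\ref{def:excess}. Call an $r$-set \emph{split} if it contains exactly one of $e$ and $f$.

\begin{lemma}\label{lem:clones}
Each $M\in\cF$ is determined by its bases that are not split.
\end{lemma}

\begin{proof}
Let $Z$ be an $(r-1)$-subset of $E\setminus\{e,f\}$. As $x\in\Aut(M)$, the sets $Z+e$ and $Z+f$ have the same status. They are therefore bases if and only if $Z$ is independent and $Z+e+f$ is spanning. Since $\{e,f\}$ contains no cocircuit, $E\setminus\{e,f\}$ is spanning. So $Z$ is independent if and only if it lies in a basis avoiding $e$ and $f$. Since $\{e,f\}$ is independent, $Z+e+f$ is spanning if and only if it contains a basis through $e$ and $f$.
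\end{proof}

\begin{proposition}\label{prop:clonal}
If $(\cF,x)$ is clonal, then $|\cF|\leq s(G)^{0.9}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:clones}, we can apply Lemma~\ref{lem:select} to the set $B$ of members of $U$ that are not split. As $x$ fixes every member of $B$, the $H$-orbits in $R$ are $G$-orbits, and these are stable. Hence each $I(M)$ belongs to the set $\cI$ of all $G$-invariant stable subsets of $R$. Lemma~\ref{lem:density} with $P=\{e,f\}$ gives $|R|\leq(1+o(1))V_r/n$. Thus
\begin{equation}\label{eq:I}
\log|\cF|\leq\log|\cI|\leq\frac{|R|}{|G|}\leq(1+o(1))\frac{V_r}{n|G|}.
\end{equation}
We shall show that a typical member of $\cI$ can be enlarged in many ways by split sets.

Let $S$ be the set of split $r$-sets. It is $G$-invariant, and
\[
|S|=2\binom{n-2}{r-1}=\left(\tfrac12+o(1)\right)V_r.
\]
Let $Y\in S$ and $Z=Y\setminus\{e,f\}$. The neighbours of $Y$ in $R$ are of two kinds:
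\begin{enumerate}[(i)]
\item sets $Z+w$ with $w\notin Z\cup\{e,f\}$;
\item sets $Z-z+e+f$ with $z\in Z$.
\end{enumerate}
The neighbours of each kind form a clique. Let $a_Y$ and $b_Y$ be their respective numbers. A member of $R$ has $2r$ neighbours in $S$ if it avoids $e$ and $f$, and $2(n-r)$ if it contains both. Therefore
\begin{equation}\label{eq:average}
\sum_{Y\in S}(a_Y+b_Y)\leq(1+o(1))n|R|\leq(2+o(1))|S|.
\end{equation}

Say that $Y\in S$ is \emph{free} for $I\in\cI$ if $Y$ has no neighbour in $I$. Any $I\in\cI$ contains at most one neighbour of $Y$ of each kind. Deleting the $G$-orbits of these neighbours from $I$ gives a member of $\cI$ for which $Y$ is free. Under this map, each image has at most $(1+a_Y)(1+b_Y)$ preimages. So, for a uniformly random $I\in\cI$,
\[
\Pr(Y\text{ is free for }I)\geq\frac1{(1+a_Y)(1+b_Y)}\geq\left(1+\frac{a_Y+b_Y}{2}\right)^{-2}.
\]
The function $u\mapsto(1+u/2)^{-2}$ is convex and decreasing for $u\geq0$. By~\eqref{eq:average}, the expected number of free split sets is therefore at least
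\[
\left(\tfrac14-o(1)\right)|S|=\left(\tfrac18-o(1)\right)V_r.
\]

The colouring in Lemma~\ref{lem:colour} covers all but $o(V_r)$ of the $r$-sets. So it has a colour class $K$ with the following property: if $\phi(I)$ is the number of split sets in $K$ that are free for $I$, then the mean of $\phi$ on $\cI$ is at least $(1/8-o(1))V_r/n$.

For each $I\in\cI$, the sets counted by $\phi(I)$ form $\phi(I)/|G|$ orbits of $G$. Adding any collection of these orbits to $I$ gives a $G$-invariant stable set, from which $I$ is recovered by removing the split sets. By the convexity of the exponential function,
\[
s(G)\geq\sum_{I\in\cI}2^{\phi(I)/|G|}\geq|\cI|\cdot2^{(1/8-o(1))V_r/(n|G|)}.
\]
Together with~\eqref{eq:I}, this yields $\log s(G)\geq(9/8-o(1))\log|\cI|$. Since $|\cF|\leq|\cI|$ and $8/9<0.9$, the proposition follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:labelled}, \ref{thm:unlabelled} and~\ref{thm:main}}\label{sec:proof}

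\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
If $r$ is not central, then Hoeffding's inequality gives $V_r\leq2^n\exp(-2n^{1/3})=o(N)$. A matroid of rank $r$ is determined by a set of $r$-sets, so there are $2^{o(N)}$ matroids on $E$ of non-central rank.

By Proposition~\ref{prop:clusters}, the matroids of central rank in $\cM(G)$ form $2^{o(N)}$ clusters. Fix one of these clusters and a permutation $x\in\Sym(E)\setminus G$, and let $\cF$ be the set of members of the cluster that admit $x$ as an automorphism. If $\cF$ is nonempty, then $(\cF,x)$ is an excess pair, and $|\cF|\leq s(G)^{0.915}$ by Proposition~\ref{prop:key}. Hence the number of $M\in\cM(G)$ with $\Aut(M)\neq G$ is at most
\[
2^{o(N)}+2^{o(N)}\cdot n!\cdot s(G)^{0.915}.
\]
As $n!=2^{o(N)}$, Corollary~\ref{cor:lower} shows that this is $s(G)^{0.915+o(1)}$. For large $n$ it is thus at most $s(G)^{11/12}$, and part~(a) follows from~\eqref{eq:sm}.

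The members of $\cM(G)$ fall into at least $m(G)/n!$ isomorphism classes. By~(a), at most $m(G)^{11/12}$ of these classes consist of matroids with more than $|G|$ automorphisms. So both proportions in~(b) are at most
\[
n!\,m(G)^{-1/12}\leq2^{-(1/12-o(1))N}<2^{-N/13},
\]
by~\eqref{eq:sm} and Corollary~\ref{cor:lower}.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:labelled}$ and~$\ref{thm:unlabelled}$]
Theorem~\ref{thm:labelled} is Theorem~\ref{thm:main}(a) for $G=1$. An isomorphism class of matroids on $E$ has at most $n!$ members, with equality exactly when they are asymmetric. So the number of classes lies between $m(n)/n!$ and $m(n)/n!+m(n)^{11/12}$. Since $n!=m(n)^{o(1)}$, this proves the first assertion of Theorem~\ref{thm:unlabelled}. The second is contained in Theorem~\ref{thm:main}(b).
\end{proof}

We finish by justifying the claim made after Theorem~\ref{thm:labelled}.

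\begin{remark}\label{rmk:half}
At least $m(n)^{1/2-o(1)}$ matroids on $E$ have a nontrivial automorphism. To see this, take $G=1$ and choose $r$ such that $J(n,r)$ has $s:=s(1)$ stable sets. Then $r$ is central by Corollary~\ref{cor:lower}, and $s=m(n)^{1-o(1)}$ by~\cite{PP2015}. For distinct $e,f\in E$, let $i_0$ be the number of stable sets whose members all avoid $e$ and $f$, and let $i_2$ be the number whose members all contain both. These numbers do not depend on $\{e,f\}$. Each $r$-set avoids $\binom{n-r}{2}$ pairs and contains $\binom r2$ pairs. So Shearer's inequality~\cite{CGFS} gives
\[
s^{\binom{n-r}{2}}\leq i_0^{\binom n2}\quad\text{and}\quad s^{\binom r2}\leq i_2^{\binom n2}.
\]
The union of a stable set of the first type and one of the second type is stable and invariant under $(e\,f)$. Thus at least $i_0i_2\geq s^{1/2-o(1)}$ matroids admit $(e\,f)$. We do not know whether the exponent $11/12$ in Theorem~\ref{thm:labelled} can be lowered to $1/2+o(1)$.
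\end{remark}

\begin{thebibliography}{99}

\bibitem{BPP}
N. Bansal, R.~A. Pendavingh and J.~G. van der Pol, On the number of matroids, \emph{Combinatorica} 35 (2015), 253--277.

\bibitem{CKR}
G. C\u{a}linescu, H. Karloff and Y. Rabani, Approximation algorithms for the $0$-extension problem, \emph{SIAM J. Comput.} 34 (2005), 358--372.

\bibitem{CGFS}
F.~R.~K. Chung, R.~L. Graham, P. Frankl and J.~B. Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{ER}
P. Erd\H{o}s and A. R\'enyi, Asymmetric graphs, \emph{Acta Math. Acad. Sci. Hungar.} 14 (1963), 295--315.

\bibitem{GSX}
Y. Gan, P. Spiga and B. Xia, Asymptotic enumeration of Haar graphical representations, arXiv preprint, 2024.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane, Lower bounds for constant weight codes, \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

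\bibitem{KW}
D.~J. Kleitman and K.~J. Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{Knuth}
D.~E. Knuth, The asymptotic number of geometries, \emph{J. Combin. Theory Ser. A} 16 (1974), 398--400.

\bibitem{MNWW}
D. Mayhew, M. Newman, D. Welsh and G. Whittle, On the asymptotic proportion of connected matroids, \emph{European J. Combin.} 32 (2011), 882--890.

\bibitem{McD}
C. McDiarmid, On the method of bounded differences, \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MS}
J. Morris and P. Spiga, Asymptotic enumeration of Cayley digraphs, \emph{Israel J. Math.} 242 (2021), 401--459.

\bibitem{Oxley}
J. Oxley, \emph{Matroid Theory}, second edition, Oxford Univ. Press, 2011.

\bibitem{PP2015}
R. Pendavingh and J. van der Pol, On the number of matroids compared to the number of sparse paving matroids, \emph{Electron. J. Combin.} 22 (2015), no.~2, Paper 2.51.

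\bibitem{PP2019}
R. Pendavingh and J. van der Pol, Asymptotics of symmetry in matroids, \emph{J. Combin. Theory Ser. B} 135 (2019), 349--365.

\end{thebibliography}

\end{document}
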